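# Steinberg quotients and spherical parity sheaves in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For good primes $p$, Achar and Sobaje related the spherical and Iwahori–Whittaker versions of Smith–Treumann localization on parity complexes. They deduced that Steinberg quotients of tilting characters are stalk characters of spherical parity sheaves. We prove the first result for every prime and all equivariant complexes. We prove the second for every prime and all weights beyond an explicit bound, and we show that it holds for all weights only if $p$ is good. The main step is that, in every characteristic, spherical parity sheaves of sufficiently dominant highest weight are perverse.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a connected reductive $k$-group, not a torus, with Lie algebra $\mathfrak g$. Write $\mathbf X\supset\mathbf X^+\supset\mathbf X^{++}$ for the weights, the dominant weights and the strictly dominant weights. As in [AS], fix $\varsigma\in\mathbf X$ pairing to $1$ with every simple coroot. Put $|\mu|=\langle\mu,2\check\rho\rangle$.

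Let $T(\lambda)$ be the indecomposable tilting module of highest weight $\lambda$, and let $\mathrm{St}=T((p-1)\varsigma)$. Sobaje's *Steinberg quotients* [So1, So2] are
$$t(\lambda)=\operatorname{ch}T(\lambda+(p-1)\varsigma)/\operatorname{ch}\mathrm{St}\qquad(\lambda\in\mathbf X^+).$$
They form a basis of $\mathbb Z[\mathbf X]^W$, unitriangular with respect to the orbit sums.

Let $\check G$ be the dual group over an algebraically closed field of characteristic $\ell\ne0,p$. Its affine Grassmannian $\mathrm{Gr}=L\check G/L^+\check G$ has points $L_\mu=z^\mu L^+\check G$ and orbits $\mathrm{Gr}_\lambda=L^+\check G\cdot L_\lambda$. We identify $G$-modules with perverse sheaves by the geometric Satake equivalence. The group $\varpi$ of $p$-th roots of unity acts by loop rotation. Put $\mathrm{Gr}^\varpi_\lambda=\mathrm{Gr}_\lambda\cap\mathrm{Gr}^\varpi$.

Let $\mathcal E_\lambda$ and $\mathcal E^\varpi_\lambda$ be the self-dual indecomposable parity sheaves with supports $\overline{\mathrm{Gr}_\lambda}$ and $\overline{\mathrm{Gr}^\varpi_\lambda}$. We take them non-equivariantly, for the Iwahori stratifications, so they exist for every $p$. For good $p$ they underlie the equivariant objects of [AS]. Define the *stalk character*
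$$\sigma(\lambda)=\sum_{\mu\in\mathbf X}\dim H^\bullet\big((\mathcal E^\varpi_\lambda)_{L_\mu}\big)\,e^\mu .$$

### Previously known results

* Achar and Sobaje [AS, Theorems 1.1 and 7.5] proved the isomorphism of Theorem A below for **good $p$ and parity complexes**.
* They proved that $\sigma(\lambda)=t(\lambda)$ for **good $p$** [AS, Theorem 1.2]. This uses a theorem of Riche and Williamson [RW2], also for good $p$.
* Both results rest on the equality $\mathcal E_\lambda=T(\lambda)$. It was proved under explicit bounds on $p$ by Juteau, Mautner and Williamson [JMW2], and for all good $p$ by Mautner and Riche [MR].
* For bad $p$, some $\mathcal E_\lambda$ were known not to be perverse [JMW2]. For all $p$, the perverse cohomology sheaves of $\mathcal E_\lambda$ were known to be tilting [BGMRR].

### New results

Throughout, **$p$ is an arbitrary prime**. Let $\Delta_\varsigma$ be the minimal standard Iwahori–Whittaker sheaf. Let $\mathrm{Psm}$ and $\mathrm{Psm}_{p\varsigma}$ denote Smith–Treumann localization for loop rotation and for its $p\varsigma$-twist.

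**Theorem A.** *The averaging functor of [AS] extends to a triangulated functor $\mathrm{Av}^\varpi$ between the Smith categories of $\mathrm{Gr}^\varpi$, defined for every $p$. For every $\mathcal F\in D^b_{\mathbb G_m\ltimes L^+\check G}(\mathrm{Gr},k)$ there is a natural isomorphism*
$$\mathrm{Psm}(\Delta_\varsigma\star\mathrm{St}\star\mathcal F)\cong\mathrm{Av}^\varpi(\mathrm{Psm}_{p\varsigma}\mathcal F)[\,p|\varsigma|\,].$$

The shift only reflects the perverse normalization on the left.

Let $h$ be the largest Coxeter number of a simple factor of $G$. Fix a power $q$ of $p$ with $q\ge2h-2$, and put $\kappa=(q-1)\varsigma$.

**Theorem B.**

1. *For all $\lambda\in\mathbf X^+$, we have $\sigma(\lambda)=t(\lambda)+\sum_{\mu<\lambda}c_{\mu\lambda}\,t(\mu)$ with $c_{\mu\lambda}\in\mathbb Z_{\ge0}$.*
2. *For all $\lambda\in p\kappa+\mathbf X^+$, we have $\sigma(\lambda)=t(\lambda)$.*
3. *The equality $\sigma(\lambda)=t(\lambda)$ holds for all $\lambda\in\mathbf X^+$ if and only if $p$ is good for $G$.*

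**Theorem C.** *For all $\lambda\in\kappa+\mathbf X^+$, the parity sheaf $\mathcal E_\lambda$ is perverse and isomorphic to $T(\lambda)$.*

Our main tool is the following statement. It is what a derived Satake equivalence would predict. Compare [BF] in characteristic $0$, and the mixed version in [Ri] under restrictions on $p$. Let $\delta$ be the unit object of $\mathcal D=D^b_{L^+\check G}(\mathrm{Gr},k)$.

**Theorem D.** *There is a $G$-module $V$ with $\operatorname{ch}V=\operatorname{ch}\mathfrak g$ such that, for each $M\in\operatorname{Rep}G$, there is a first-quadrant spectral sequence with vanishing odd rows*
$$E_2^{i,2j}=H^i(G,M\otimes S^jV)\ \Longrightarrow\ \operatorname{Hom}_{\mathcal D}(\delta,M[i+2j]).$$

Theorem B also gives the characters of the projective indecomposable $G_1T$-modules $\widehat Q_1(\mu)$ in terms of spherical stalks. Riche and Williamson [RW2] gave a formula of this kind, involving smaller Schubert varieties, for $p\ge2h-1$.

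**Corollary E.** *If $G$ is quasi-simple and simply connected and $\lambda$ is $p$-restricted, then*
$$\operatorname{ch}\widehat Q_1((p-1)\rho+w_0\lambda)=\operatorname{ch}\mathrm{St}\cdot\sigma(\lambda+p\kappa)/\sigma(p\kappa).$$

We do not claim that the bound on $q$ is optimal.

## 2. Recollections

We write $\operatorname{Hom}^n(\mathcal F,\mathcal G)=\operatorname{Hom}(\mathcal F,\mathcal G[n])$. All complexes have finite-dimensional support. As usual, pro-algebraic groups are replaced by suitable finite-dimensional quotients.

### 2.1. The Satake category

By [MV], convolution on $\mathcal D$ is t-exact, and the perverse heart is the tensor category $\operatorname{Rep}G$. Let $\mathcal H^n$ denote *perverse* cohomology. Then $\mathcal H=\bigoplus_n\mathcal H^n$ is a functor to graded $G$-modules. By t-exactness it is monoidal, with the Koszul sign rule for graded morphisms:
$$\mathcal H(\mathcal F\star\mathcal G)=\mathcal H(\mathcal F)\otimes\mathcal H(\mathcal G).$$
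If $S_\mu$ is the semi-infinite orbit of $L_\mu$, the weight spaces are
$$\mathcal H^n(\mathcal F)_\mu=H_c^{n+|\mu|}(S_\mu,\mathcal F).\tag{2.1}$$

The fusion construction of the commutativity constraint does not require perversity. Both convolution products are nearby cycles of the same external product on the Beilinson–Drinfeld Grassmannian ([Ga], [AR, Chapter 3]). So for $M\in\operatorname{Rep}G$ the constraint extends to isomorphisms
$$M\star\mathcal F\cong\mathcal F\star M,\tag{2.2}$$
natural in $\mathcal F\in\mathcal D$ and compatible with shifts. By naturality for truncation maps, $\mathcal H$ sends (2.2) to the flip of tensor factors.

### 2.2. Iwahori–Whittaker sheaves

Let $I_u^+\subset L^+\check G$ be the preimage of the positive maximal unipotent subgroup $\check U^+$. Let $\mathcal L$ be the pullback of an Artin–Schreier local system along a generic character of $I_u^+$. For $\nu\in\mathbf X^{++}$, let $\Delta_\nu$ be the perverse sheaf obtained by extending the corresponding shifted local system on $I_u^+\cdot L_\nu$ by zero. Put $\Phi=\Delta_\varsigma\star(-)$.

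We use the following results of [BGMRR, §§3–4]. They hold for every $p$, and also for $p$-adic coefficient fields.

* The sheaf $\Delta_\varsigma$ is clean: it is also the $*$-extension from its orbit.
* The functor $\Phi:\mathcal D\to D^b_{\mathcal{IW}}(\mathrm{Gr})$ is t-exact and an equivalence on hearts. It sends the Weyl module of highest weight $\lambda$ to $\Delta_{\lambda+\varsigma}$.
* The category $D^b_{\mathcal{IW}}(\mathrm{Gr})$ is the derived category of its heart.
* Its indecomposable parity complexes are the shifts of the $\Phi T(\lambda)$. The stalks of $\Phi T(\lambda)$ lie in degrees congruent to $|\lambda+\varsigma|$ modulo $2$. This parity depends only on the connected component of the support.

### 2.3. Fixed points

Let $L_p\check G$, $L_p^+\check G$ and $\mathrm{Gr}_p\subset\mathrm{Gr}^\varpi$ be defined using the variable $z^p$. The following facts are in [RW3, §4]; see also [AS, §4.10].

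The $L_p^+\check G$-orbits on $\mathrm{Gr}^\varpi$ are the $\mathrm{Gr}^\varpi_\lambda$. The space $\mathrm{Gr}^\varpi$ is covered by $L_p\check G$-equivariant maps $f:Y\to\mathrm{Gr}^\varpi$, where $Y$ is a partial affine flag variety of $L_p\check G$. Each $f$ maps every connected component isomorphically onto a connected component.

For $\nu\in\mathbf X^{++}$, let $\mathcal E^{\mathcal{IW}}_\nu$ be the indecomposable Iwahori–Whittaker parity sheaf on $\mathrm{Gr}^\varpi$ attached to $L_\nu$. Write $\chi(\cdot)$ for Weyl characters. The tilting character formula [RW3, §§1.8–1.9] says, for every $p$, that
$$\operatorname{ch}T(\nu-\varsigma)=\sum_{\mu\in\mathbf X^{++}}\dim H^\bullet\big((\mathcal E^{\mathcal{IW}}_\nu)_{L_\mu}\big)\,\chi(\mu-\varsigma).\tag{2.3}$$
The multiplicities on both sides depend only on the derived group of $G$, so the semisimple case gives the general one.

### 2.4. Bott–Samelson functors

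A *Bott–Samelson functor* is a composite of:

* shifts;
* functors $\pi^*$ and $\pi_*$, where $\pi$ projects the full affine flag variety to a partial one;
* right translations of the full affine flag variety by elements normalizing the Iwahori subgroup.

The underlying maps are smooth, proper and $L\check G$-equivariant. So these functors act on non-equivariant, $L^+\check G$-equivariant and Iwahori–Whittaker complexes, and their right adjoints are again Bott–Samelson functors. By base change they commute with left convolution, compatibly with adjunction. They also preserve the property of being supported on a single component.

Say that a complex has *pure parity* if it is even or odd. Bott–Samelson functors preserve this property, both for Iwahori-constructible and for Iwahori–Whittaker complexes ([JMW1, §4.1], [ACR, Appendix A]).

For any $L^+\check G$-orbit $O$ in a partial affine flag variety, there is a Bott–Samelson functor $\Theta$ such that $\Theta\delta$ has support $\overline O$. To construct it, use a reduced expression for the minimal element of the corresponding double coset. After shifting $\Theta$, the parity sheaf of $\overline O$ is a non-equivariant direct summand of $\Theta\delta$. In particular, its cohomology sheaves are constant on $L^+\check G$-orbits. All of this applies equally to $L_p\check G$.

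Call $\mathcal F\in\mathcal D$ *quasi-tilting* if all $\mathcal H^n(\mathcal F)$ are tilting and the nonzero ones occur in degrees of a single parity. The next lemma is essentially in [BGMRR].

**Lemma 2.1.** *Let $\Theta$ be a Bott–Samelson functor from $\mathrm{Gr}$ to $\mathrm{Gr}$. Then $\Theta T(\lambda)$ is quasi-tilting, and $\Phi\Theta T(\lambda)$ is a direct sum of shifts of tilting perverse sheaves.*

*Proof.* The complex $\Phi\Theta T(\lambda)\cong\Theta\Phi T(\lambda)$ has pure parity and is supported on one component. By §2.2 it is a sum of objects $\Phi T(\mu)[n]$, with all $n$ of the same parity. Now use that $\Phi$ is t-exact and an equivalence on hearts. ∎

## 3. Proof of Theorem A

We first write Whittaker averaging in a form that needs no $L^+\check G$-equivariance. For $\nu\in\mathbf X^{++}$, let
$$N_\nu=\prod_{\check\alpha>0}\ \prod_{0\le i<\langle\nu,\check\alpha\rangle}U_{\check\alpha,i}\ \subset I_u^+$$
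be the product of affine root subgroups, ordered by the height of $\check\alpha$. It is an affine space, and $n\mapsto nL_\nu$ identifies it with $I_u^+\cdot L_\nu$. For a partial affine flag variety $Y$ and any constructible complex $\mathcal F$ on $Y$, define
$$a_\nu:N_\nu\times Y\to Y,\quad (n,y)\mapsto nz^\nu y,\qquad\qquad \mathrm{Av}_\nu\mathcal F=a_{\nu!}(\mathcal L\boxtimes\mathcal F).$$
The map $(n,y)\mapsto[nz^\nu,y]$ trivializes the convolution bundle over $I_u^+\cdot L_\nu$. Hence, for $L^+\check G$-equivariant $\mathcal F$, there is a natural isomorphism
$$\Delta_\nu\star\mathcal F\cong\mathrm{Av}_\nu\mathcal F\,[\,|\nu|\,].\tag{3.1}$$

Write $r_s$ for loop rotation by $s\in\mathbb G_m$. Then
$$r_s(nz^\nu y)=r_s(n)\,z^\nu\,\nu(s)\,r_s(y).$$
So $a_\nu$ is equivariant if the source copy of $Y$ carries the $\nu$-twisted action $y\mapsto\nu(s)r_s(y)$, while $N_\nu$ and the target carry the untwisted action. The trivialization is equivariant for the same reason. Thus (3.1) holds $\mathbb G_m$-equivariantly when $\mathcal F$ is $\mathbb G_m\ltimes L^+\check G$-equivariant.

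The next lemma is a form of Treumann's compatibility of localization with pushforward [Tr].

**Lemma 3.1.** *Let $a:Z\to Z'$ be a $\mathbb G_m$-equivariant map of quasi-projective varieties, and let $\mathcal G\in D^b_{\mathbb G_m}(Z,k)$. The natural map $(a_!\mathcal G)|_{Z'^\varpi}\to a^\varpi_!(\mathcal G|_{Z^\varpi})$ has $\varpi$-perfect cone.*

*Proof.* Up to shift, the stalk of the cone at $y$ is $R\Gamma_c(U,\mathcal G)$, where $U=a^{-1}(y)\smallsetminus Z^\varpi$. Since $\varpi$ has prime order, it acts freely on $U$. The pushforward of $\mathcal G$ to $U/\varpi$ therefore has finite Tor-dimension over $k[\varpi]$. Its compactly supported cohomology is a perfect complex by [De, Théorème 4.9]. ∎

Now take $\nu=p\varsigma$ and $Y=\mathrm{Gr}$. The twisted and untwisted actions agree on $\varpi$. The fixed locus $N_{p\varsigma}^\varpi$ is the product of the factors with $p\mid i$, which is the variety $N_\varsigma$ for the group $L_p\check G$. Define
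$$\mathrm{Av}^\varpi\mathcal G=a^\varpi_{p\varsigma!}(\mathcal L\boxtimes\mathcal G).$$
This is the functor $\mathrm{Av}_\varsigma$ for $L_p\check G$.

External products and $!$-pushforward preserve $\varpi$-perfect complexes [AS, Lemma A.2]. So $\mathrm{Av}^\varpi$ descends to a functor from the twisted Smith category to the untwisted one. By (3.1) for $L_p\check G$, on equivariant complexes it is convolution with the unshifted minimal Whittaker sheaf. This property characterizes the functor of [AS, Lemmas 5.5 and 5.6], so the two agree wherever the latter is defined.

Lemma 3.1 gives a natural isomorphism
$$\mathrm{Psm}\circ\mathrm{Av}_{p\varsigma}\cong\mathrm{Av}^\varpi\circ\mathrm{Psm}_{p\varsigma}.\tag{3.2}$$
Since $\mathrm{St}$ is a Weyl module, $\Delta_\varsigma\star\mathrm{St}\cong\Delta_{p\varsigma}$. This isomorphism of perverse sheaves is equivariant because $\mathbb G_m$ is connected. Combining it with (3.1) and (3.2) proves Theorem A. ∎

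## 4. Proof of Theorem B(1)

Let $\varepsilon_\mu(\mathcal F)$ be the Euler characteristic of the stalk at $L_\mu$. On either $\mathrm{Gr}$ or $\mathrm{Gr}^\varpi$, put
$$\operatorname{eu}(\mathcal F)=\sum_{\mu\in\mathbf X}\varepsilon_\mu(\mathcal F)e^\mu,\qquad \operatorname{eu}_{\mathcal{IW}}(\mathcal F)=\sum_{\mu\in\mathbf X^{++}}\varepsilon_\mu(\mathcal F)\chi(\mu-\varsigma).$$
A variety with a torus action has the same Euler characteristic as its fixed locus, and $L_\mu$ is the only torus-fixed point of $S_\mu$. Applying this to the strata $S_\mu\cap\mathrm{Gr}_\lambda$ and using (2.1), we get for $\mathcal F\in\mathcal D$
$$\varepsilon_\mu(\mathcal F)=\sum_n(-1)^{n+|\mu|}\dim\mathcal H^n(\mathcal F)_\mu.\tag{4.1}$$

**Lemma 4.1.** *If the cohomology sheaves of $\mathcal G$ are constant on each $\mathrm{Gr}^\varpi_\mu$, then $\operatorname{eu}_{\mathcal{IW}}(\mathrm{Av}^\varpi\mathcal G)=\operatorname{ch}\mathrm{St}\cdot\operatorname{eu}(\mathcal G)$.*

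*Proof.* On $\mathcal D$ we have $\operatorname{eu}_{\mathcal{IW}}\circ\mathrm{Av}_\varsigma=\operatorname{eu}$. Indeed, both sides are additive and send the Weyl module of highest weight $\lambda$ to $(-1)^{|\lambda|}\chi(\lambda)$. Moreover,
$$\mathrm{Av}_{p\varsigma}\mathcal F\cong\mathrm{Av}_\varsigma(\mathrm{St}\star\mathcal F)[-(p-1)|\varsigma|].$$
So (4.1) gives $\operatorname{eu}_{\mathcal{IW}}(\mathrm{Av}_{p\varsigma}\mathcal F)=\operatorname{ch}\mathrm{St}\cdot\operatorname{eu}(\mathcal F)$.

A $\varpi$-perfect object of $D^b_{\mathbb G_m}(\mathrm{pt})$ has finite-dimensional equivariant cohomology [RW3, Lemma 3.9]. By the Gysin sequence, its underlying complex has Euler characteristic $0$. So $\varepsilon_\mu$ is well defined on the Smith category. By (3.2), the lemma holds when $\mathcal G$ is the restriction of a $\mathbb G_m\ltimes L^+\check G$-equivariant complex on $\mathrm{Gr}$.

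These restrictions include the extensions by zero of the constant sheaves on the $\mathrm{Gr}^\varpi_\mu$. The general case follows by additivity. ∎

The sheaf $\mathcal E^\varpi_\lambda$ is a summand of some $f_*\Theta\delta$. The complex $\mathrm{Av}^\varpi f_*\Theta\delta$ is a shift of $f_*\Theta\Delta_\varsigma$, where $\Delta_\varsigma$ is now taken on $\mathrm{Gr}_p$. It is thus an Iwahori–Whittaker complex of pure parity. Hence
$$\mathrm{Av}^\varpi\mathcal E^\varpi_\lambda\cong\bigoplus_i\mathcal E^{\mathcal{IW}}_{\nu_i}[n_i],$$
with all summands even or all odd. Lemma 4.1 and (2.3) give
$$\operatorname{ch}\mathrm{St}\cdot\sigma(\lambda)=\sum_i\operatorname{ch}T(\nu_i-\varsigma),$$
the overall sign being fixed by positivity.

By unitriangularity, $\sigma(\lambda)=t(\lambda)+\sum_{\mu<\lambda}c_{\mu\lambda}t(\mu)$ for some integers $c_{\mu\lambda}$. Tilting characters are linearly independent, so $c_{\mu\lambda}=\#\{i:\nu_i=\mu+p\varsigma\}\ge0$. This proves Theorem B(1). It also shows that
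$$\sigma(\lambda)=t(\lambda)\iff\mathrm{Av}^\varpi\mathcal E^\varpi_\lambda\text{ is indecomposable}.\tag{4.2}$$

## 5. Proof of Theorem D

Studying $\mathcal D$ through Whittaker averaging is familiar in characteristic $0$; see for example [CR]. To treat all primes, we bound the cohomological amplitude of one object and then use a Hopf algebra argument modelled on the classical ones for finite H-spaces. Put $d=\dim G$.

### 5.1. A representing object

**Lemma 5.1.** *There is $K\in\mathcal D$ with the following properties.*

1. *$\operatorname{Hom}^n(K,M)\cong H^n(G,M)$, naturally in $M\in\operatorname{Rep}G$.*
2. *$\mathcal H^0(K)=\delta$, and $\mathcal H^n(K)=0$ unless $-d\le n\le0$.*
3. *$\dim\mathcal H^{-1}(K)_\mu\ge\dim\mathfrak g_\mu$ for every $\mu$.*

*Proof.* Put $m=|\varsigma|$. Let $\mathcal Y$ be the pullback of $\Delta_\varsigma$ under left translation by $z^\varsigma$. Whittaker equivariance gives $a_\varsigma^*\Delta_\varsigma\cong\mathcal L\boxtimes\mathcal Y$. Cleanness gives $\Phi\mathcal F\cong a_{\varsigma*}(\mathcal L\boxtimes\mathcal F)[m]$ for $\mathcal F\in\mathcal D$. Since $N_\varsigma$ is an affine space,
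$$\operatorname{Hom}(\Delta_\varsigma,\Phi\mathcal F)\cong\operatorname{Hom}(\mathcal Y[-m],\mathcal F),\tag{5.1}$$
where the right side is computed non-equivariantly.

Let $J=L^+\check G\cap z^{-\varsigma}I_u^+z^\varsigma$. It is obtained from $I_u^+$ by omitting the $U_{-\check\alpha,i}$ with $\check\alpha>0$ and $1\le i\le\langle\varsigma,\check\alpha\rangle$. So it is connected and pro-unipotent, of codimension $c=\dim\check B^++m$ in $L^+\check G$. The Whittaker character is trivial on $z^\varsigma Jz^{-\varsigma}$, so $\mathcal Y$ is $J$-equivariant.

Let $\widetilde{\mathcal Y}$ be the *perverse* sheaf induced by $\mathcal Y$ on the source of the action map
$$b:L^+\check G\times^J\mathrm{Gr}\cong(L^+\check G/J)\times\mathrm{Gr}\longrightarrow\mathrm{Gr}.$$
Forgetting $J$-equivariance is fully faithful. The left adjoint of restriction from $L^+\check G$ to $J$ sends $\mathcal Y$ to $b_!\widetilde{\mathcal Y}[c]$. So the functor (5.1) is represented by
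$$K=b_!\widetilde{\mathcal Y}[\dim\check B^+].$$
Part (1) follows from §2.2. It implies that $K$ lies in perverse degrees $\le0$ and, by Yoneda's lemma, that $\mathcal H^0(K)=\delta$.

The composite $L^+\check G/J\to\check G/\check U^+\to\check G/\check B^+$ is an affine morphism. So $b$ is an affine morphism followed by a proper one with fibres of dimension $\dim\check G/\check B^+$. By [BBD, 4.1.2 and 4.2.4], $b_!\widetilde{\mathcal Y}$ lies in perverse degrees $\ge-\dim\check G/\check B^+$. This proves (2).

The formula for $K$ makes sense over $\mathbb O=\mathbb Z_p[\zeta_\ell]$ and commutes with extension of scalars. Over the fraction field of $\mathbb O$, part (1) still holds and higher group cohomology vanishes. There the triangle $\tau_{\le-1}K\to K\to\delta$ gives
$$\operatorname{Hom}_G(\mathcal H^{-1}(K),M)\cong\operatorname{Hom}^2(\delta,M).$$
By the derived Satake equivalence in characteristic $0$ [BF], the right side has the dimension of $(\mathfrak g\otimes M)^G$. So equality holds in (3) in characteristic $0$. Part (3) over $k$ now follows from (2.1) and semicontinuity for the perfect $\mathbb O$-complexes $R\Gamma_c(S_\mu,K_{\mathbb O})$. ∎

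### 5.2. A Hopf algebra of operations

Let $R=k[G]$ be the regular module, and let $\mathrm{ev}:R\to k$ be evaluation at the identity. For an infinite-dimensional $G$-module $M$, define $\operatorname{Hom}^n(\mathcal F,\mathcal G\star M)$ as the colimit over finite-dimensional submodules of $M$. Put
$$\Omega=\mathcal H(K),\qquad\Omega_j=\mathcal H^{-j}(K),\qquad 1\in\Omega_0=k.$$

Call a homogeneous linear map $\mathcal H(\mathcal F)\to\mathcal H(\mathcal G)$ *admissible* if it equals $(\mathrm{id}\otimes\phi)\circ\mathcal H(g)$ for some $M\in\operatorname{Rep}G$, $g\in\operatorname{Hom}^n(\mathcal F,\mathcal G\star M)$ and $\phi\in M^*$.

Admissible maps are closed under composition and under conjugation by $G(k)$. By (2.2) they are closed under tensor product. Every $\phi\in M^*$ is the composite of a $G$-map $M\to R$ with $\mathrm{ev}$, so we may always take $(M,\phi)=(R,\mathrm{ev})$.

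**Lemma 5.2.** *For each homogeneous $x\in\mathcal H(\mathcal F)$ there is a unique admissible map $u_x:\Omega\to\mathcal H(\mathcal F)$ with $u_x(1)=x$. It depends linearly on $x$.*

*Proof.* We must show that
$$\operatorname{Hom}^\bullet(K,\mathcal F\star R)\to\mathcal H(\mathcal F),\qquad g\mapsto(\mathrm{id}\otimes\mathrm{ev})\mathcal H(g)(1),$$
is bijective. This is a morphism of cohomological functors, so we may assume $\mathcal F=M$ is perverse. The module $M\otimes R$ is injective. By Lemma 5.1(1), the map is then the standard isomorphism $(M\otimes R)^G\to M$. ∎

For $x\in\mathcal H(\mathcal F)$ and $a\in\Omega$, set $x\cdot a=u_x(a)$. By uniqueness, $u\circ u_x=u_{u(x)}$ for every admissible $u$. It follows that:

* $\Omega$ is an associative graded algebra with unit $1$;
* each $\mathcal H(\mathcal F)$ is a right $\Omega$-module;
* admissible maps are $\Omega$-linear.

Uniqueness also shows that these structures are $G$-equivariant.

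Now take $\mathcal F=K\star K$ and define
$$\gamma=u_{1\otimes1}:\Omega\to\Omega\otimes\Omega .$$
By uniqueness, $\gamma$ is coassociative, the projection $\Omega\to\Omega_0$ is a counit, and $u_{x\otimes y}=(u_x\otimes u_y)\circ\gamma$. The last identity says that $\Omega$ acts on $\mathcal H(\mathcal F)\otimes\mathcal H(\mathcal G)$ through $\gamma$. Since $\gamma$ is $\Omega$-linear, we obtain
$$\gamma(ab)=\gamma(a)\cdot b=\gamma(a)\gamma(b),$$
the last product being taken in the graded tensor product of algebras. So $\Omega$ is a connected graded Hopf algebra.

**Lemma 5.3.** *We have $\operatorname{ch}\Omega_1=\operatorname{ch}\mathfrak g$, and $\Omega\cong\Lambda(\Omega_1)$ as graded algebras with $G$-action.*

*Proof.* Elements of $\Omega_1$ are primitive, so they generate a Hopf subalgebra $\Omega'$. For $v_1,\dots,v_j\in\Omega_1$, the component in $\Omega_1^{\otimes j}$ of the iterated coproduct of $v_1\cdots v_j$ is
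$$\sum_{w\in\mathfrak S_j}\operatorname{sgn}(w)\,v_{w(1)}\otimes\cdots\otimes v_{w(j)}.$$
In every characteristic, antisymmetrization induces an injection $\Lambda^j\Omega_1\to\Omega_1^{\otimes j}$. So every relation among the generators of $\Omega'$ holds in $\Lambda(\Omega_1)$. We obtain an equivariant surjection of Hopf algebras $\Omega'\to\Lambda(\Omega_1)$.

A connected graded Hopf algebra is free over any Hopf subalgebra [MM, Theorem 4.4]. Apply this to $\Omega'\subset\Omega$ and to $\Lambda(\Omega_1)^*\subset\Omega'^*$. The Hilbert polynomial of $\Omega$ is therefore
$$(1+s)^{\dim\Omega_1}Q(s)$$
for a polynomial $Q$ with $Q(0)=1$. By Lemma 5.1, its degree is at most $d$, while $\dim\Omega_1\ge d$.

Hence $Q=1$ and $\dim\Omega_1=d$. So $\Omega=\Omega'\cong\Lambda(\Omega_1)$, and all the inequalities in Lemma 5.1(3) are equalities. ∎

### 5.3. The spectral sequence

Put $V=\Omega_1^*$ and $A^n=\operatorname{Hom}^n(\delta,R)$. The second translation action on $R$ makes $A^n$ a $G$-module.

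**Lemma 5.4.** *We have $A^{2j}\cong S^jV$ as $G$-modules, and $A^{2j+1}=0$.*

*Proof.* We use an Adams resolution. Put $\mathcal F_0=\delta$, and choose triangles
$$\mathcal F_{s+1}\to K\star\mathcal F_s\to\mathcal F_s\to$$
whose second map is induced by $K\to\delta$. Applying $\mathcal H$ gives short exact sequences
$$0\to\mathcal H(\mathcal F_{s+1})\to\Omega\otimes\mathcal H(\mathcal F_s)\to\mathcal H(\mathcal F_s)\to0.$$
In particular, $\mathcal F_s$ lies in perverse degrees $\le-s$. For any $\Omega$-module $N$, the diagonal module $\Omega\otimes N$ is free on $1\otimes N$. So these sequences splice to a $G$-equivariant free resolution of the $\Omega$-module $k$.

For $\mathcal F\in\mathcal D$, consider the $G$-equivariant map
$$\operatorname{Hom}^\bullet(K\star\mathcal F,R)\to\operatorname{Hom}_\Omega(\Omega\otimes\mathcal H(\mathcal F),k)\cong\mathcal H(\mathcal F)^*,\qquad g\mapsto\mathrm{ev}\circ\mathcal H(g).$$
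We claim it is bijective. Both sides are cohomological in $\mathcal F$, so we may assume $\mathcal F=M$ is perverse. The left side is then $\operatorname{Hom}^\bullet(K,R\otimes M^*)$. By Lemma 5.1(1), this is $\operatorname{Hom}_G(M,R)=M^*$, placed in degree $0$. The claim follows.

The triangles give a $G$-equivariant spectral sequence
$$E_1^{s,n}=\operatorname{Hom}^n(K\star\mathcal F_s,R)\ \Longrightarrow\ A^{s+n}.$$
It converges because $\operatorname{Hom}^n(\mathcal F_s,R)=0$ for $n<s$. By the claim, its $E_2$-page is $\operatorname{Ext}_\Omega(k,k)$. By Lemma 5.3 and the Koszul resolution, $E_2^{s,n}$ is $S^sV$ for $n=s$ and zero otherwise. So the spectral sequence degenerates, and the lemma follows. ∎

Given $M\in\operatorname{Rep}G$, choose an injective resolution $M\to I^\bullet$ and split it into short exact sequences. The long exact sequences for $\operatorname{Hom}^\bullet(\delta,-)$ give a first-quadrant spectral sequence
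$$E_1^{i,n}=\operatorname{Hom}^n(\delta,I^i)\ \Longrightarrow\ \operatorname{Hom}^{i+n}(\delta,M).$$
For any $G$-module $I$, the coaction $I\to I_{\mathrm{triv}}\otimes R$ induces a natural map $\operatorname{Hom}^n(\delta,I)\to(I\otimes A^n)^G$. It is bijective for $I=R$, hence for every injective $I$. Thus $E_2^{i,n}=H^i(G,M\otimes A^n)$, and Theorem D follows from Lemma 5.4. ∎

## 6. Proofs of Theorems C and B(2)

Let $P=T(\kappa)$ be the Steinberg module attached to $q$. It is simple and equals the induced module of highest weight $\kappa$. Its dual is $P$ tensored with a character.

Call a module *good* if it has a good filtration. Good modules have no higher cohomology. They are closed under direct summands, tensor products and cokernels of injections [Ja, II.4]. Tensoring with a large Steinberg module is a classical way to produce good modules. We need one Steinberg module that works for all symmetric powers at once.

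**Lemma 6.1.** *The module $P\otimes S^jV$ is good for all $j\ge0$.*

*Proof.* Every weight of $\Lambda^iV$ is a sum of distinct roots. Such a sum pairs to at least $-(2h-2)$ with any coroot. Indeed, by Weyl symmetry we may assume the coroot $\check\beta$ is dominant, and then the pairing is at least $-\langle2\rho,\check\beta\rangle\ge-(2h-2)$.

Consequently, every weight $\mu$ of the $B$-module $\kappa\otimes\Lambda^iV$ pairs to at least $-1$ with every simple coroot. For such $\mu$, the higher derived induction from $B$ to $G$ vanishes [Ja, II.4.5 and II.5.4(a)]. So $P\otimes\Lambda^iV=\operatorname{ind}_B^G(\kappa\otimes\Lambda^iV)$ is filtered by induced modules, and is good.

If $P\otimes M$ and $P\otimes M'$ are good, then so is $P\otimes M\otimes M'$. This is because $P$ is a summand of $P\otimes P^*\otimes P$. The lemma now follows by induction on $j$ from the exact Koszul complex
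$$0\to\Lambda^jV\to\cdots\to\Lambda^2V\otimes S^{j-2}V\to V\otimes S^{j-1}V\to S^jV\to0.\qquad∎$$

**Proposition 6.2.** *Let $\lambda\in\kappa+\mathbf X^+$.*

1. *If $M$ is tilting and $n$ is odd, then $\operatorname{Hom}^n_{\mathcal D}(T(\lambda),M)=0=\operatorname{Hom}^n_{\mathcal D}(M,T(\lambda))$.*
2. *If $\mathcal F$ is quasi-tilting, then $\mathcal H^0$ induces surjections*
$$\operatorname{Hom}_{\mathcal D}(T(\lambda),\mathcal F)\to\operatorname{Hom}_G(T(\lambda),\mathcal H^0\mathcal F),\qquad \operatorname{Hom}_{\mathcal D}(\mathcal F,T(\lambda))\to\operatorname{Hom}_G(\mathcal H^0\mathcal F,T(\lambda)).$$

*Proof.* (1) The module $T(\lambda)$ is a summand of $P\otimes T(\lambda-\kappa)$. By rigidity of $\operatorname{Rep}G$, both groups are summands of groups $\operatorname{Hom}^n(\delta,P\otimes M')$ with $M'$ tilting. By Lemma 6.1, all the modules $P\otimes M'\otimes S^jV$ are good. So the spectral sequence of Theorem D is concentrated in the column $i=0$, hence in even total degrees.

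(2) We may assume $\mathcal H^0\mathcal F\ne0$, so the perverse cohomology of $\mathcal F$ lies in even degrees. The obstruction to lifting a map $T(\lambda)\to\mathcal H^0\mathcal F$ to $\tau_{\le0}\mathcal F$ lies in $\operatorname{Hom}^1(T(\lambda),\tau_{\le-1}\mathcal F)$. This group vanishes by (1), since $\tau_{\le-1}\mathcal F$ is an iterated extension of even shifts of tilting modules. Composing the lift with $\tau_{\le0}\mathcal F\to\mathcal F$ proves the first surjectivity.

The second is dual: the obstruction lies in $\operatorname{Hom}^1(\tau_{\ge1}\mathcal F,T(\lambda))=0$. ∎

**Proof of Theorem C.** Choose $\mathcal F=\Theta\delta$ supported on $\overline{\mathrm{Gr}_\lambda}$ and containing $\mathcal E_\lambda$ as a non-equivariant summand. By Lemma 2.1, $\mathcal F$ is quasi-tilting. The tilting module $\mathcal H^0\mathcal F$ has highest weight $\lambda$, so it has $T(\lambda)$ as a summand.

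By Proposition 6.2, the inclusion and the projection lift to maps $T(\lambda)\to\mathcal F\to T(\lambda)$. Their composite is the identity, since $\mathcal H^0$ is faithful on perverse sheaves. So $T(\lambda)$ is a summand of a parity complex. It remains indecomposable after forgetting equivariance, and its support is $\overline{\mathrm{Gr}_\lambda}$. Hence $T(\lambda)\cong\mathcal E_\lambda$. ∎

**Proof of Theorem B(2).** We follow the strategy of [RW2], which deduces indecomposability from fullness. Proposition 6.2 replaces the hypothesis on $p$. In this proof, $\mathcal D$, $\Phi$ and $P$ refer to $L_p\check G$ and $\mathrm{Gr}_p$.

Write $\lambda=p\kappa+\lambda'$. Choose $f:Y\to\mathrm{Gr}^\varpi$ and a Bott–Samelson functor $\Theta$ such that $f_*\Theta\delta$ has support $\overline{\mathrm{Gr}^\varpi_{\lambda'}}$. Put
$$\mathcal Z=\Theta P\cong P\star\Theta\delta .$$
By Theorem C, $P$ is a parity sheaf, so $\mathcal Z$ is a parity complex. Both $\mathcal Z$ and $\Phi\mathcal Z$ are supported on a single component, so we may identify them with their images under $f_*$.

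The convolution variety defining $P\star\Theta\delta$ embeds in $\overline{\mathrm{Gr}_{p\kappa}}\,\widetilde\times\,\overline{\mathrm{Gr}_{\lambda'}}$. The latter maps to $\overline{\mathrm{Gr}_\lambda}$, and its fibre over $L_\lambda$ is the single point $[z^{p\kappa},L_{\lambda'}]$. So $\mathcal Z$ is supported in $\overline{\mathrm{Gr}_\lambda}\cap\mathrm{Gr}^\varpi$ and is nonzero on the open subset $\mathrm{Gr}^\varpi_\lambda$. Therefore a shift of $\mathcal E^\varpi_\lambda$ is a non-equivariant summand of $\mathcal Z$.

Let $\Theta'$ be the right adjoint of $\Theta$, and put $\mathcal F=\Theta'\Theta P$. Adjunction identifies the map
$$\Phi:\operatorname{End}_{L_p^+\check G}(\mathcal Z)\to\operatorname{End}(\Phi\mathcal Z)\tag{6.1}$$
with
$$\Phi:\operatorname{Hom}_{\mathcal D}(P,\mathcal F)\to\operatorname{Hom}(\Phi P,\Phi\mathcal F).$$
By Lemma 2.1, $\mathcal F$ is quasi-tilting and $\Phi\mathcal F$ is a sum of shifts of tilting perverse sheaves. Tilting objects have no higher extensions in $D^b_{\mathcal{IW}}$, so $\mathcal H^0$ identifies the target with $\operatorname{Hom}_G(P,\mathcal H^0\mathcal F)$. By Proposition 6.2(2), the map (6.1) is surjective.

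By (3.1), the map (6.1) factors through the non-equivariant endomorphism ring of $\mathcal Z$, via $\mathrm{Av}^\varpi$. Cutting down by the idempotent of the summand found above, we see that
$$\operatorname{End}(\mathcal E^\varpi_\lambda)\to\operatorname{End}(\mathrm{Av}^\varpi\mathcal E^\varpi_\lambda)$$
is surjective. The source is a local ring, and the target is nonzero by §4. So $\mathrm{Av}^\varpi\mathcal E^\varpi_\lambda$ is indecomposable, and (4.2) gives $\sigma(\lambda)=t(\lambda)$. ∎

**Proof of Corollary E.** A theorem of Parshall and Scott, with the bound obtained in [So3, §3], gives an isomorphism of $G_1T$-modules
$$T((p-1)\rho+\lambda+p\kappa)\cong\widehat Q_1((p-1)\rho+w_0\lambda)\otimes P^{(1)}$$
whenever $1+p+\dots+q\ge h-1$. Our $q$ satisfies this. Also $T((p-1)\rho+p\kappa)=\mathrm{St}\otimes P^{(1)}$, so $t(p\kappa)=\operatorname{ch}P^{(1)}$. Now apply Theorem B(2) to $\lambda+p\kappa$ and to $p\kappa$. ∎

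## 7. Proof of Theorem B(3)

For good $p$ the equality is [AS, Theorem 1.2]. For the converse we first reduce to a question about perversity.

The sheaf $\mathcal E_\mu$ is a summand of some $\Theta\delta$. By Lemma 2.1, its perverse cohomology sheaves are tilting and lie in even degrees, and $\mathcal H^0(\mathcal E_\mu)$ contains $T(\mu)$. By (4.1),
$$\sum_\nu\dim H^\bullet\big((\mathcal E_\mu)_{L_\nu}\big)e^\nu=\sum_n\operatorname{ch}\mathcal H^n(\mathcal E_\mu).\tag{7.1}$$
The sheaf $\mathcal E^\varpi_{p\mu}$ is the copy of $\mathcal E_\mu$ on $\mathrm{Gr}_p$. So $\sigma(p\mu)$ is the Frobenius twist of (7.1). On the other hand, $T((p-1)\varsigma+p\mu)\cong\mathrm{St}\otimes T(\mu)^{(1)}$ by [Ja, II.E.9], so $t(p\mu)=\operatorname{ch}T(\mu)^{(1)}$.

Thus $\sigma(p\mu)=t(p\mu)$ forces $\mathcal E_\mu$ to be perverse. It remains to prove the following.

**Proposition 7.1.** *If $p$ is bad for $G$, then some $\mathcal E_\mu$ is not perverse.*

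*Proof.* Perversity of a self-dual complex is determined by its stalks. The stalks of $\mathcal E_\mu$ are given by $p$-Kazhdan–Lusztig polynomials, in both the étale and the complex setting [RW1, Part III]. So we may assume that $G$ is quasi-simple and simply connected.

*Case 1: the pair $(G,p)$ is neither $(G_2,2)$ nor $(F_4,3)$.* This case is known [JMW1, Proposition 4.22], and we recall the argument over $\mathbb C$. Let $\mu$ be the highest short root. Near $L_0$, the variety $\overline{\mathrm{Gr}_\mu}$ is the closure of the minimal nilpotent orbit $O$ of $\check G$, which has even dimension $e$.

For the pairs under consideration, Juteau's computation [Ju] shows that $H^i(O,\mathbb Z)$ has $p$-torsion for some even $i<e$. Hence $H^{i-1}(O,k)\ne0$. If $\mathcal E_\mu$ were perverse, its costalk at $L_0$ would lie in degrees $\ge0$. Its stalk in each degree $j\le-2$ would then be $H^{j+e}(O,k)$. Taking $j=i-1-e$ contradicts the evenness of $\mathcal E_\mu$.

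*Case 2: the pair is $(G_2,2)$ or $(F_4,3)$.* Here the minimal orbit gives no obstruction, and we use Theorem D. Let $\theta$ be the highest root. In both cases $\mathfrak g$ is a simple self-dual module. So $\mathfrak g=T(\theta)$, and $V\cong\mathfrak g^*$ because the two modules have the same character.

Suppose $\mathcal E_\theta$ is perverse. Then $\mathcal E_\theta=T(\theta)=\mathfrak g$. By (7.1), its stalks have the same total dimensions as those of the characteristic-zero intersection complex. They dominate the latter degree by degree [JW, Proposition 4.2], so the graded dimensions agree.

By [Lu, Ka] and self-duality, the costalk at $L_0$ therefore has one basis vector in degree $2m$ for each exponent $m$ of $G$. The exponents are $1,5$ for $G_2$ and $1,5,7,11$ for $F_4$. So in degrees $\le2p$, the costalk is one-dimensional and sits in degree $2$. The spectral sequence for equivariant cohomology gives
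$$\dim\operatorname{Hom}^{2p}_{\mathcal D}(\delta,\mathfrak g)\le\dim\operatorname{Hom}^{2p-2}_{\mathcal D}(\delta,\delta).\tag{7.2}$$

For $j<p$, the module $S^jV$ is a summand of $V^{\otimes j}$, so it is tilting. Hence, for $M=k$ and for $M=\mathfrak g$, the terms $E_2^{i,2j}$ of Theorem D vanish when $i>0$ and $j<p$. So (7.2) reads
$$\dim(\mathfrak g\otimes S^p\mathfrak g^*)^G\le\dim(S^{p-1}\mathfrak g^*)^G.$$

The space on the left consists of the equivariant homogeneous polynomial maps $\mathfrak g\to\mathfrak g$ of degree $p$. The space on the right embeds in it by $\varphi\mapsto(x\mapsto\varphi(x)x)$. The restricted power map $x\mapsto x^{[p]}$ is not in the image. Indeed, on a Cartan subalgebra it is $(x_1,x_2,\dots)\mapsto(x_1^p,x_2^p,\dots)$, and the rank is at least $2$. This contradicts the inequality. ∎
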